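# A New Lower Bound for Symmetric Functions: Counting Modulo 3 Takes 4.5n AND/OR Gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $U_2$-circuit consists of binary AND and OR gates, and negations are free. The best lower bound for a symmetric function of $n$ variables in this model has been Zwick's $4n-O(1)$ from 1991. We prove that counting modulo 3 takes at least $4.5n-50$ gates. The proof is by gate elimination with a non-standard measure and a fixed order of cases. Its main part deals with two variables that enter the circuit only through their sum, a configuration that the stronger bounds for non-symmetric functions exclude by hypothesis.

## 1 Introduction

**The Problem.** The basis $U_2$ consists of all binary Boolean operations except XOR and its negation. A Boolean function is *symmetric* if its value depends only on the number of ones in its input. The standard examples are
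$$\mathrm{MOD}_k^{n,s}(x)=[\,x_1+\dots+x_n\equiv s \pmod k\,].$$
All symmetric functions have circuits of linear size, so the question is the leading constant. We ask whether this constant can exceed 4 over $U_2$.

**Results So Far.** Schnorr [7] showed that parity needs exactly $3(n-1)$ gates over $U_2$. Zwick [9] proved $4n-O(1)$ for a class of symmetric functions that contains $\mathrm{MOD}_k$ for each fixed $k\ge3$. He also gave circuits of size $5n$ for $\mathrm{MOD}_4$. Kojevnikov, Kulikov and Yaroslavtsev [4] found circuits of size $5.5n+O(1)$ for $\mathrm{MOD}_3$. To our knowledge, Zwick's lower bound has not been improved for any symmetric function.

Lachish and Raz [6] proved $4.5n-o(n)$, and Iwama and Morizumi [3] proved $5n-o(n)$, for functions in which the four assignments to any two variables give four different subfunctions. Amano and Tarui [1] showed that this property cannot give more. Kulikov, Melanich and Mihajlin [5] obtained $5n-o(n)$ for a linear map with distinct columns. These results do not apply to symmetric functions, for which $01$ and $10$ always give the same subfunction.

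Over the full binary basis, Stockmeyer's bound of $2.5n-O(1)$ for symmetric functions [8] was recently raised to $3n-O(1)$ by Chukhin, Golovnev, Kojevnikov and Kulikov [2], who determined the exact complexity of $\mathrm{MOD}_3$. Their introduction also surveys the recently announced superlinear bounds for explicit functions. Such functions cannot be symmetric.

**Our Results.** We answer the question in the affirmative.

**Theorem 1.** *Every $U_2$-circuit for $\mathrm{MOD}_3^{n,s}$ has at least $4.5n-50$ gates.*

The residue modulo 3 can be obtained from the binary representation of $x_1+\dots+x_n$ with $O(\log n)$ gates. This gives the following.

**Corollary 1.** *Every $U_2$-circuit that outputs the sum of $n$ bits in binary has at least $4.5n-O(\log n)$ gates.*

Our measure is Zwick's [9]. The removal of triangles and the treatment of variables of degree three are standard in gate elimination [3,5,6,9]. Fixing two variables in one step and looking beyond the first layer of gates follow [3,6]. The new part is the analysis of the *pairs* introduced in Section 4.

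**Basic Definitions and Terminology.** The *nodes* of a circuit are its variables and gates. A *literal* is a node or its negation, and $\ell(a)$ denotes a literal of $a$ of unspecified sign. By De Morgan's laws we may assume that every gate computes the conjunction of two literals and that the output is a literal.

A gate *reads* its two input nodes and is one of their *readers*. If it reads $a$, its other literal is the *sibling* of $a$. A gate is *blocked* if one of its literals is 0. The *degree* $\deg(a)$ is the number of wires leaving $a$. A node is *shallow* if at most eight variables have a path to it.

Let $\mathcal M_n$ be the set of functions $[\varepsilon_1x_1+\dots+\varepsilon_nx_n\equiv s\pmod 3]$ with $\varepsilon_i=\pm1$. Fixing a variable gives a function in $\mathcal M_{n-1}$. The class is closed under negating variables, so we may rename a variable by its negation. All circuits below compute a function in some $\mathcal M_n$ with $n\ge10$. An input is *accepted* if the function is 1 on it. We use two facts throughout.

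* Every assignment to at most $n-2$ variables extends to an accepted input.
* Changing the weighted sum modulo 3 turns an accepted input into a rejected one. Flipping one variable always changes the sum. Flipping two given variables changes it on one of the diagonals $\{00,11\}$ and $\{01,10\}$.

Hence the function still depends on every remaining variable after at most $n-2$ variables are fixed. Also, a nonconstant shallow node takes both values on accepted inputs and is not the output.

## 2 Reduction Rules & Basic Observations

A variable of degree one is *lone*. A gate is *free* if it reads a lone variable, and *paid* otherwise.

**Lemma 1.** *The sibling of a lone variable is 1 on all accepted inputs.*

*Proof.* The sibling does not depend on the variable. If it were 0 on an accepted input, flipping the variable would not change the output. ∎

So no gate reads two lone variables. Moreover, a gate is paid if it reads a node that is neither lone nor constant on the accepted inputs. Our measure is
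$$\mu(C)=\#\{\text{paid gates}\}=\#\{\text{gates}\}-\#\{\text{lone variables}\}.$$
Let $m(n)$ be the minimum of $\mu$ over all circuits for functions in $\mathcal M_n$. A circuit is *optimal* if it attains $m(n)$ and each of its gates has a path to the output.

Fix a topological order with the variables first. We use four rules.

**RR-1** Delete a gate that has no path to the output.

**RR-2** Replace a gate that computes a constant by this constant.

**RR-3** If a gate computes a literal of an earlier node, *bypass* it: redirect its outgoing wires to that node and delete it.

**RR-4** Suppose that a gate $w$ reads $a$ and $b$, where $b$ is a gate reading $a$ and $c$, and $c$ is not lone. If RR-2 and RR-3 do not apply to $w$, then $w$ is a conjunction of literals of $a$ and $c$. Let $w$ read $c$ instead of $b$.

No rule increases $\mu$. In fact RR-1 to RR-3 decrease it, unless the deleted gate computes a literal of a lone variable. Each rule deletes a gate or moves the start of a wire to an earlier node, so the process terminates. The resulting circuit is called *reduced*.

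**Lemma 2.** *A reduced circuit has at most one lone variable.*

*Proof.* Let $z,z'$ be lone, and let the reader of $z$ precede that of $z'$. The sibling of $z$ depends on neither variable. It is not constant, so some assignment to the other variables makes it 0. This assignment extends to an accepted input, contradicting Lemma 1. ∎

If a lone variable exists, we call the node of its sibling the *guard*. The guard is constant on accepted inputs, so it is not shallow. In a reduced circuit, the readers of every node other than the guard and the lone variable are paid. By RR-4 there are *no triangles*: no gate reads both a node $a$ and a reader of $a$, unless $a$ is the guard.

A *restriction* $\rho$ fixes some variables. To obtain $C|\rho$, replace all nodes that are constant under $\rho$ by constants, bypass the remaining gates that have a constant literal, and apply RR-1. A free gate either disappears or stays free. We say that $\rho$ *releases* a paid gate if this gate is absent or free in $C|\rho$. Thus $\mu(C)-\mu(C|\rho)$ is the number of released gates.

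A path is *open* if none of its gates is constant under $\rho$. Suppose that a gate $k$ reads an unfixed variable $y$, either directly or through a gate whose other input is a fixed variable. We say that $\rho$ *isolates $y$ at $k$* if all open paths from $y$ to the output begin by entering $k$ in this way.

**Lemma 3.** *Let $\rho$ fix at most $n-3$ variables and isolate $y$ at $k$. Then $k$ is absent or free in $C|\rho$. The other literal of $k$ is 1 on all accepted inputs that extend $\rho$, and $k$ is not constant on these inputs.*

*Proof.* Some open path leads from $y$ to the output. So either $k$ is bypassed because its other literal is constantly 1, or $y$ is lone in $C|\rho$ with reader $k$, and Lemma 1 applies. In both cases $k=\ell(y)$ on the accepted inputs. ∎

**Lemma 4.** *Let $C$ be optimal and let $y$ be a literal. Let $a$ be a gate $y\wedge c$, or a gate $q\wedge c$ where $q=y\wedge c'$ is a gate of degree one. Let $b=y\wedge d$ be a further gate, read by neither $a$ nor $q$. If neither $a$ nor $b$ is the output, then at least two gates other than $b$ read $a$ or $b$.*

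*Proof.* Write $a=y\wedge A$, where $A=c$ or $A=c\wedge c'$. In the second case we may use the gate $q$ to compute $A$ instead. Suppose that there is only one such reader $w$.

If $b$ does not read $a$, then $w$ reads both $a$ and $b$. So $w$ or $\neg w$ equals $y\wedge\varphi(A,d)$ for an operation $\varphi\in U_2$, and two gates can replace $a,b,w$.

If $b$ reads $a$, then $b=y\wedge\ell(A)$. If $w$ does not read $a$, this makes $a$ superfluous. Otherwise $w$ is a function of $y$ and $A$ that is constant for $y=0$, and at most one gate can replace $a,b,w$.

In each case we save a gate and all lone variables stay lone, a contradiction. ∎

## 3 The Elimination

Theorem 1 follows from one recurrence.

**Proposition 1.** *For $n\ge12$ we have $m(n)\ge m(n-1)+5$ or $m(n)\ge m(n-2)+9$.*

Indeed, $m(10),m(11)\ge0$, so $m(n)\ge4.5(n-11)$ by induction. The size of a circuit is at least its measure, and Theorem 1 is trivial for $n<12$.

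Suppose that Proposition 1 fails for $n$. Then the following holds for every optimal circuit on $n$ variables.

**(A1)** No restriction of one variable releases five gates.

**(A2)** No restriction of two variables releases nine gates.

If a restriction $\rho$ of one variable releases four gates, then $C|\rho$ is optimal. By (A2), statement (A1) then holds for $n-1$ variables as well.

**Priorities.** We take a reduced optimal circuit and examine the gates near its variables in the following order. Each step relies on the structure established by the earlier ones.

1. Variables of degree at least three.
2. Two variables with two common readers. These form a *pair*.
3. A gate on two variables, one of which enters another gate with the same sign.
4. *First-level* gates, whose inputs are unpaired variables or gates of pairs.
5. The first remaining gate $r$, if it reads a first-level gate on two pairs, or an unnegated first-level gate on a pair and a variable.
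6. The gate $r$, if it reads only one first-level gate.
7. The gate $r$, if it reads two first-level gates.

**Key Ideas.** A pair encodes a number in $\{0,1,2\}$, and fixing one of its variables may release only four gates. We analyse such a step together with the next one and obtain nine gates from the two. The modulus 3 helps in two ways. There is at most one lone variable, and the three values of a pair can be shifted cyclically at no cost.

## 4 The Analysis

We now derive a contradiction from (A1) and (A2). Unless stated otherwise, $C$ is reduced and optimal.

### 4.1 Variables and Pairs

This subsection uses only (A1), so it applies to $n-1$ variables whenever (A1) holds for them.

**Priority 1.**

**Lemma 5.** *Let the variable $x$ have a shallow reader. Then $\deg(x)\in\{2,3\}$. If $\deg(x)=3$, then its shallow readers have degree one, and of any two readers blocked by the same value of $x$, one is the guard. At most one variable of degree three has a shallow reader.*

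*Proof.* Let $q$ be a shallow reader. The sibling of $x$ in $q$ is shallow, so $x$ is not lone. Setting $x$ to block $q$ releases the readers of $x$ and those of $q$. These are distinct, as there are no triangles. Hence $\deg(x)+\deg(q)\le4$.

Let $\deg(x)=3$. If one value blocks two readers other than the guard, it releases the three readers and, by Lemma 4, two more gates. This contradicts (A1). Some value blocks two readers, so the guard reads $x$. The guard is not shallow, so it cannot read two variables. ∎

**Priority 2.**

**Lemma 6.** *Suppose that two gates read the same two variables. After renaming, these gates are $g=x\wedge y$ and $h=\neg x\wedge\neg y$. Both variables have degree two, and they have the same coefficient in the weighted sum.*

*Proof.* Let $g=x\wedge y$. If $h=x\wedge\neg y$, then $x=0$ blocks both gates, so $y$ needs a third reader. This is the guard by Lemma 5. But $x=0$ isolates $y$ at it, contradicting Lemma 3. The case $h=\neg x\wedge y$ is symmetric.

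Suppose that $\deg(x)=3$. Then its third reader is the guard $e=\ell(x)\wedge w$. Moreover $\deg(y)=2$ and $\deg(g)=\deg(h)=1$. If the readers of $g$ and $h$ differ, then $x=0$ releases $g,h,e$, the reader of $g$, and by Lemma 3 the reader of $h$. These are five gates.

So there is a common reader, which in a reduced circuit must be $p=\neg g\wedge\neg h$. Flipping both $x$ and $y$ preserves $p$, and hence $w$. Choose an accepted input with $\ell(x)=1$ on which this flip changes the sum. The guard is 0 on accepted inputs with $\ell(x)=0$, hence on all accepted inputs. So $w=0$, and the flip preserves $e$ as well. It therefore preserves the output, a contradiction.

Thus both degrees are two. The circuit cannot distinguish $(x,y)=(0,1)$ from $(1,0)$, so the coefficients agree. ∎

We call $x,y$ a *pair* and put $t=x+y$. Its *signals* are $g=[t=2]$, $h=[t=0]$ and, if this gate is present, $p=\neg g\wedge\neg h=[t=1]$. We speak of a *2-pair* or a *3-pair* according to the number of signals. All other gates are *outside* the pair. By RR-2 and RR-3, no outside gate reads two signals of the pair.

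A 3-pair can be *rotated*: move the outside wires of $[t=i]$ to $[t=i+1\bmod3]$ for all $i$. This preserves $\mu$ and only changes the residue $s$. So any signal may be taken to be $g$, $h$ or $p$. We draw two conclusions.

* Every signal of a 3-pair has an outside reader. Otherwise we could take it to be $p$ and delete it.
* Suppose that a restriction leaves both variables of a 3-pair unfixed and closes all paths through the outside readers of one signal. Taking that signal to be $p$ beforehand, we release one gate of the pair.

To *drop* a signal is to make it 0 by fixing one variable: $x=0$ for $g$, and $x=1$ for $h$. To drop $p$, we rotate first. A drop releases all gates of the pair and all outside readers of the signal. By (A1), each signal of a 3-pair therefore has exactly one outside reader, and each signal of a 2-pair has at most two.

**Priority 3.**

**Lemma 7.** *Let $q=x\wedge y$ be a gate on two variables. Then every other gate of the form $k=y\wedge d$ is the guard.*

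*Proof.* Suppose that $k$ is not the guard. Then $\deg(y)=2$ by Lemma 5, and $k$ does not read $x$ by Lemma 6. If $\deg(x)=3$, then $x=0$ releases the three readers of $x$, the reader of $q$, and $k$. So $\deg(x)=2$. Let $k'=\ell(x)\wedge d'$ be its other reader. By Lemma 3, $k'$ is not the guard.

Setting $y=0$ releases $q,k,k'$ and all readers of $q$ and $k$. By Lemma 4 and (A1), these readers are $k'$ and exactly one other gate $v$. As there are no triangles, $v$ is the only reader of $q$, and $k'$ reads $k$. Lemma 3 with $y=0$ gives $d'=\neg k$. If $\ell(x)=x$, the same argument with $x$ and $y$ exchanged shows that $k$ reads $k'$, which is impossible. Hence
$$k'=\neg x\wedge\neg k .$$
Also, Lemma 3 gives $d=1$ and $k=y$ on the accepted inputs with $x=0$.

*Case 1: $v$ reads $k$.* Then $y=0$ makes $v$ constant and removes its readers, which have not been counted. So $v$ is the guard. A gate $\neg q\wedge\ell(k)$ would vary on the accepted inputs with $x=0$. Thus $v=q\wedge\ell(k)$, and $v=0$ on all accepted inputs. Take an accepted input with $x=y=1$ and flip $y$. Both $v$ and $k'$ remain 0, so the output does not change, a contradiction.

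*Case 2: $k'$ is the only reader of $k$.* Setting $x=1$ releases $q$, $k'$, $k$ and the readers of $k'$. It also releases $v$, at which it isolates $y$. So $v$ is the only reader of $k'$. Now $x$ and $y$ reach the output only through $v$, and $d$ depends on neither.

When $d=1$, we have $k'=\neg x\wedge\neg y$. Then $v$ is a fixed function $\varphi(x,y)$ with $\varphi(0,1)=\varphi(1,0)$. On an accepted input with $(x,y)=(0,1)$, flipping either variable must change $v$. Hence $\varphi(0,0)=\varphi(1,1)$, and flipping both variables preserves $v$ whenever $d=1$. But on some accepted input with $x=0$ this flip changes the sum, a contradiction. ∎

### 4.2 First-Level Gates

**Priority 4.** A *source* is a pair or an unpaired variable. Its *nodes* are the signals of the pair, or the variable itself. A *first-level* gate is a gate outside all pairs that reads two source nodes. These belong to different sources.

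Let $r$ be the first gate that is neither in a pair nor first-level. It exists because the output is not shallow. It reads a first-level gate and either a source node or another first-level gate, so it is shallow. A *leaf* is a literal of a source node that enters $r$ or a first-level gate.

**Lemma 8.** *If a 2-pair supplies a leaf, both its signals have degree two. In any pair that supplies a leaf, every outside reader other than the guard reads its signal negated.*

*Proof.* Let a 2-pair supply a leaf, say a literal of $g$. Choose a first-level gate as its reader if possible. This reader can then be blocked by fixing at most four variables outside the pair. If $\deg(g)=1$, then doing so and dropping $h$ makes the output independent of $y$. So $\deg(g)=2$. If $\deg(h)=1$, then dropping $g$ releases $g,h$, the two readers of $g$, and by Lemma 3 the reader of $h$. So $\deg(h)=2$.

Consequently, every drop in a pair that supplies a leaf releases four gates. An unnegated outside reader would be blocked by the drop. Unless it is the guard, one of its readers would be a fifth released gate. ∎

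Thus all leaves from pairs are negated signals. If a leaf comes from a 2-pair or from a variable of degree two, its node has one further reader, which we call its *twin*. We write $k_x$ for the twin of a variable $x$. For a leaf $\neg g$ of a first-level gate, blocking that gate and dropping $h$ isolates $y$ at the twin. So this twin is not the guard, and it has the form $\neg g\wedge d$.

To *kill* a leaf is to make it 0 by fixing all variables of its source. For a variable this releases its readers. For a pair it releases the gates of the pair and their outside readers, which are $2+4$ or $3+3$ gates, six in either case.

**Lemma 9.** *Every first-level gate $q$ has degree one and is of one of the following kinds:*

* **(VV)** *it reads two variables of degree two;*
* **(VP)** *it reads a variable of degree two and a signal of a 3-pair;*
* **(PP)** *it reads signals of two pairs.*

*Proof.* Suppose first that $q=x\wedge\neg g$, where $x$ is a variable and $g$ belongs to a 2-pair. Drop $h$. This releases exactly four gates and gives an optimal circuit on $n-1$ variables, for which (A1) holds. Now $\neg g$ is a literal $y$ of the remaining variable of the pair. The gate $q=x\wedge y$ and the twin $k=y\wedge d$ survive, and $k$ is not constant on accepted inputs by Lemma 3. Reduce this circuit. RR-1 to RR-3 cannot delete $q$ or $k$, since that would lower $\mu$. RR-4 leaves their literals $x$ and $y$ in place. The result contradicts Lemma 7.

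Next let $q=x\wedge\beta$, where $x$ is a variable and $\beta$ is a variable or comes from a 3-pair. In the first case we may assume $\deg(\beta)=2$ by Lemma 5. Setting $x=0$ releases the readers of $x$, the readers of $q$, and either $k_\beta$ or a gate of the 3-pair. These gates are distinct, so $\deg(x)+\deg(q)+1\le4$. Hence $\deg(x)=2$ and $\deg(q)=1$.

Finally, let $q$ read signals of two pairs, and drop both signals. Each drop releases three gates besides $q$. These six are distinct, since a common twin would duplicate $q$. Now $q$ is constant, so its readers are released too. By (A2), $7+\deg(q)\le8$. ∎

### 4.3 The Gate $r$

We need two observations.

**(O1)** The two siblings of a variable $x$ of degree two cannot be literals of two different sources. Otherwise we could block both readers of $x$ by fixing these sources.

**(O2)** Let $\rho$ make $r$ constant and fix only variables that have a path to $r$. Let $S$ be the set of gates that read a fixed variable or a signal that is constant under $\rho$. Then $\rho$ releases a proper descendant of $r$ that is not in $S$.

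To see (O2), follow a path from $r$ to the output. As long as its gates lie in $S$, they are constant under $\rho$ and shallow. So the path leaves $S$, and its first gate outside $S$ after $r$ is paid and has a constant input. We call this gate the *successor*.

Write $r=\ell(q)\wedge\sigma$, where $q=\alpha\wedge\beta$ is a first-level gate. If $r$ reads two first-level gates, either may be taken as $q$.

**Priority 5.** We exclude three configurations.

*(a) $q$ is of kind PP and $r=\neg q\wedge\sigma$.* Drop the two signals read by $q$. Then $q=1$ and $r=0$. We release the seven gates from the proof of Lemma 9, the gate $r$ and the successor. This contradicts (A2).

*(b) $r=q\wedge\sigma$, and $\alpha=\neg g$ comes from a 2-pair.* Let $k$ be the twin of $\alpha$. As there are no triangles, $\sigma$ is not a literal of $g$. Nor is it a literal of $k$. Otherwise $k$ would be first-level, and $r$ would be the only reader of $q$ and $k$, contrary to Lemma 4.

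If $\sigma=\neg h$, replace $q$ by $p=\neg g\wedge\neg h$ and compute $r$ as $p\wedge\beta$. This preserves $\mu$. Dropping $p$ then releases the three gates of the pair, $r$, and a reader of $r$, contradicting (A1).

In the remaining case, drop $h$. This releases exactly four gates and leaves an optimal circuit, in which $q,r,k$ survive and $\neg g$ is a literal $y$ of a variable. Neither $q$ nor $r$ reads $k$. By Lemma 4, at least two gates other than $k$ read $r$ or $k$. They are paid, because $r$ and $k$ are not constant on accepted inputs. Setting $y=0$ releases these two gates and $q,r,k$. The total is nine, contradicting (A2).

*(c) $r=q\wedge\sigma$, and $\beta$ comes from a 3-pair.* By (b), $\alpha$ is a variable or comes from a 3-pair. The literal $\sigma$ does not come from the source of $\alpha$. For a variable this would be a triangle. For a 3-pair, $\alpha\wedge\sigma$ would equal its third signal, and we could save the gate $q$.

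Kill $\alpha$. Besides the two or six gates at its source, this releases $r$, the successor, and a gate of the pair of $\beta$. That is five gates for one variable or nine for two, a contradiction.

From now on, every first-level gate read by $r$ is of kind VV, or is of kind VP and is read negated. We write $q=x\wedge\beta$, where $x$ is a variable.

**Priority 6.** Suppose that $\sigma$ is a leaf. As there are no triangles, it is not a literal of a node read by $q$.

If $\sigma$ and $\beta$ come from the same 3-pair, then $\beta$ equals the third signal whenever $\sigma=1$. Since $r$ is the only reader of $q$, we may let $q$ read that signal instead of $\beta$. The signal of $\beta$ then has no outside reader, which contradicts optimality.

So $x$, $\beta$ and $\sigma$ come from three different sources. Kill $\sigma$. This releases at least two gates at its source if it is a variable, and six if it is a pair. As $r$ becomes constant, three more gates are released:

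* the gate $q$;
* the twin $k_x$;
* the twin $k_\beta$ if $\beta$ is a variable, and a gate of the 3-pair of $\beta$ otherwise.

By (O1), the twins do not read the source of $\sigma$. They differ from each other because $x$ is unpaired. We again have five gates for one variable or nine for two.

**Priority 7.** Suppose that $\sigma$ is a literal of a first-level gate $q'$.

The gates $q$ and $q'$ read no common variable. For suppose that both read $x$. By (O1), and since $x$ is unpaired, the two siblings of $x$ are negated signals of the same 3-pair. So $r=\neg q\wedge\neg q'$. If $x$ has the same sign in $q$ and $q'$, this contradicts Lemma 4. If the signs differ, set the third signal to 1. Then $r=\neg x\wedge x=0$, and the output no longer depends on $x$, which is impossible.

Write $q'=x'\wedge\beta'$, where $x'$ is a variable. Three cases remain.

*(a) One of the two gates, say $q$, is read unnegated.* Setting $x=0$ releases $q$, $k_x$, $r$, $q'$ and the successor. This contradicts (A1).

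*(b) $r=\neg q\wedge\neg q'$, and $q$ is of kind VP.* Killing $\beta$ isolates $x$ at $k_x$ and leaves $r=\neg q'$. This still takes both values: either $\beta'$ comes from another source, or $\beta=0$ forces $\beta'=1$. By Lemma 3, $k_x$ does not read $r$. In the same way, killing $\beta'$ shows that $k_{x'}$ does not read $r$. Moreover $k_x\ne k_{x'}$ by (O1).

Set $x=1$ and drop the signal of $\beta$. Then $q=1$ and $r=0$. We release the three gates of the pair, the gates $q,\ k_x,\ r,\ q',\ k_{x'}$, and a reader of $r$. These nine gates are distinct, contradicting (A2).

*(c) $r=\neg(x\wedge y)\wedge\neg(x'\wedge y')$ for four distinct variables.* By symmetry, assume that $k_x$ is the earliest of their twins. Let $d$ be the sibling of $x$ in $k_x$. It is not a literal of $y$, since $x$ is unpaired, nor of $x'$ or $y'$, by (O1). By the choice of $k_x$, it depends on the four variables only through $r$.

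The circuit is reduced, so $d=0$ on some input. Keep all other variables as in this input, and reassign the four as follows.

* If $r=0$ on this input, set $x'=y'=1$ and choose $x,y$ so that the input is accepted.
* If $r=1$ on this input, set $y=y'=0$ and choose $x,x'$ so that the input is accepted.

The value of $r$ is unchanged, so $d=0$ on an accepted input. But each of the restrictions $x'=y'=1$ and $y=y'=0$ isolates $x$ at $k_x$. This contradicts Lemma 3.

No possibility for $r$ remains. This proves Proposition 1 and hence Theorem 1. ∎

## 5 Conclusion

We have shown that a symmetric function can need more than $4n$ gates over $U_2$ by a linear amount. The lower bounds for such functions went from $3(n-1)$ in [7] to $4n-O(1)$ in [9], and now stand at $4.5n-O(1)$.

We have not determined the exact complexity of $\mathrm{MOD}_3$, which lies between $4.5n-O(1)$ and $5.5n+O(1)$. The steps of our analysis that release only nine gates for two variables all involve pairs, so any improvement along these lines has to treat pairs better. The proof uses the modulus 3 in an essential way, notably in Lemma 2 and in the rotation of 3-pairs. It leaves open Zwick's gap between $4n$ and $5n$ for $\mathrm{MOD}_4$.
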